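\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bd}{Bd}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Algebraically closed function algebras on arbitrary compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact Hausdorff space. We prove that $C(X)$ is algebraically closed if and only if every finite-sheeted covering of every cozero subset of $X$ is trivial. This solves Countryman's characterization problem. We give parallel criteria for $n$-th roots, for equations of bounded degree, and for approximate solutions, with no restriction on $X$. The criteria involve two classes of finite groups attached to $X$. In every dimension we determine which pairs of classes occur and the least weight of a space realizing each pair. In particular, if $\dim X\ge 2$ and $C(X)$ is $n$-th root closed for some $n\ge2$, then $X$ contains $\beta\omega$.
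\end{abstract}

\maketitle

\section{Introduction}

The algebra $C(X)$ of continuous complex-valued functions on a compact Hausdorff space $X$ is \emph{algebraically closed} if every non-constant monic polynomial over it has a root in it. It is \emph{$n$-th root closed} if each of its elements is an $n$-th power. In 1967 Countryman \cite{Co} posed the problem of describing topologically the spaces with algebraically closed $C(X)$. He solved it for first-countable $X$, where the answer is that $X$ is hereditarily unicoherent and almost locally connected. For locally connected $X$ the answer is that $\dim X\le1$ and $H^1(X;\Z)=0$ \cite{HaM,MN}. In both cases square root closedness implies algebraic closedness, and in the first case so does $n$-th root closedness for any one $n\ge2$ \cite{HoM}. The general problem is Problem~1 of \cite{K1}, and to our knowledge it has remained open.

Outside these two cases, what is known consists mainly of examples. Countryman found a square root closed $C(X)$ that is not algebraically closed. Brodskiy, Dydak, Karasev and Kawamura \cite{BDKK} constructed spaces of every positive dimension with $C(X)$ $n$-th root closed for all $n$. Kawamura \cite{K2} strengthened the conclusion to algebraic closedness. Kawamura and Miura \cite{KM2} gave, for each $m\ge2$, an algebra that is $m$-th root closed but is not $n$-th root closed for any $n>1$ prime to $m$.

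More is known about approximate solutions. Approximate $n$-th root closedness was characterized in \cite{KM1} for $\dim X\le 1$ and in \cite{BDKK} in general. Recently Lau and Marin-Marquez \cite{LM} characterized approximate algebraic closedness for continua of dimension at most one, using braid groups. They perturb a polynomial until it has no multiple roots, which is where the dimension enters, and then adapt the methods of Gorin and Lin \cite{GL}.

In this paper we solve the exact and the approximate problems for all $X$ (Theorem~\ref{char}). The algebra $C(X)$ is algebraically closed if and only if all finite coverings of cozero subsets of $X$ are trivial. It is approximately algebraically closed if and only if the same holds for closed subsets. More precisely, let $\cE(X)$ be the class of finite groups $G$ such that all principal $G$-bundles over cozero subsets of $X$ are trivial, and define $\cA(X)$ in the same way with closed subsets. Then $C(X)$ is $n$-th root closed if and only if $\Z_n\in\cE(X)$, and all monic equations of degree at most $d$ are solvable if and only if $S_d\in\cE(X)$. The class $\cA(X)$ governs approximate solvability in the same way. Triviality of $S_d$-bundles over closed subsets also appears in the theorem of Grove and Pedersen \cite{GP} on diagonalizing normal matrices over $C(X)$.

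We then find all values of these invariants. Both classes are closed under subgroups, quotients and extensions, and $\cE(X)\subset\cA(X)$. There is no other restriction: every such pair is realized, in every dimension $1\le m\le\infty$, by a continuum of weight at most $\cc=2^{\aleph_0}$ (Theorem~\ref{real}). The existence theorems of \cite{BDKK,K2,KM2} are special cases. Another special case is an $m$-dimensional continuum for which $C(X)$ is $n$-th root closed for all $n$ and approximately algebraically closed, but has a monic quintic with no root.

Finally, the weight $\cc$ is optimal. If $C(X)$ is $n$-th root closed for some $n\ge 2$, then either $X$ contains a copy of $\beta\omega$, or $\dim X\le1$ and $C(X)$ is algebraically closed (Theorem~\ref{small}). Thus the first-countable theory extends to all compacta that do not contain $\beta\omega$.

\section{Notation, definitions, and outline of the arguments}\label{prelim}

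A \emph{compactum} is a compact Hausdorff space, and a \emph{continuum} is a connected compactum. The letter $X$ always denotes a compactum, and $w(X)$ is its weight. Its cozero sets are its open $\sigma$-compact subsets. Maps are continuous, and $H^k$ is \v Cech cohomology. Groups are discrete, and finite unless we say otherwise. A \emph{subquotient} of a group is a quotient of a subgroup. A class of finite groups is \emph{full} if it contains the trivial group and is closed under isomorphisms, subgroups, quotients and extensions.

A \emph{$G$-bundle} is a locally trivial principal bundle with a right action of $G$. It is trivial if and only if it has a section. All $S_d$-bundles over a space are trivial if and only if all its $d$-sheeted coverings are trivial. The $\Z_n$-bundles over $Y$ are classified by $H^1(Y;\Z_n)$. For a locally compact $\sigma$-compact Hausdorff space $Y$, let $\Gamma(Y)$ be the class of groups $G$ such that every $G$-bundle over every closed subset of $Y$ is trivial. Thus $\cA(X)=\Gamma(X)$.

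We call $C(X)$ \emph{$d$-closed} if every monic polynomial $P$ over $C(X)$ of degree $1,\dots,d$ has a root. The \emph{approximate} versions of $d$-closedness, algebraic closedness and $n$-th root closedness ask only that $\inf_{g\in C(X)}\|P(g)\|=0$ for the relevant polynomials $P$.

We give $\C^d$ the maximum norm and let $S_d$ act on it on the left by permuting coordinates. Put $q(z)=\prod_i(t-z_i)$ for $z\in\C^d$. If $P$ is monic of degree $d$, we write $P_x$ for its value at $x\in X$. A \emph{splitting} of $P$ over $Y\subset X$ is a map $r\colon Y\to\C^d$ with $q(r(x))=P_x$ for all $x\in Y$. A map $r$ is an \emph{$\eps$-splitting} if each $r(x)$ is at distance less than $\eps$ from some point of $q^{-1}(P_x)$.

We use freely the following standard facts about compacta.
\begin{itemize}
\item Covering dimension satisfies the countable sum theorem, and an inverse limit of compacta of dimension $\le m$ has dimension $\le m$ \cite{En}.
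\item \v Cech cohomology takes inverse limits to direct limits. The orbit map of a finite group action induces a monomorphism in rational cohomology, by the transfer \cite[II.14, II.19]{Br}.
\item A continuous function on the limit of an inverse spectrum indexed by $\omega_1$, with surjective projections, factors through a term of the spectrum \cite[Corollary 1.3.2]{Ch}.
\end{itemize}

The characterizations rest on a reduction to bundles glued from two trivial pieces. Such a bundle can be encoded in a polynomial. In the other direction, we split a polynomial first where its roots are most numerous and then extend the splitting across the sets where roots merge. Each extension is a single gluing of two pieces.

The examples follow the scheme of \cite{BDKK}, which in turn develops Cole's construction: one adjoins solutions along a spectrum of length $\omega_1$ and controls the dimension by the transfer. We replace the adjunction of roots by branched coverings with prescribed groups. The new task is to keep the unwanted equations unsolvable. Coverings whose groups do not involve a simple group $S$ preserve a suitable $S$-bundle. To separate $\cE(X)$ from $\cA(X)$, we concentrate an obstruction near one point and solve the approximate problems by coverings that do not branch over that point.

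\section{Bundles and their resolutions}

A \emph{$G$-datum} is a triple $(V,W,c)$, where $V,W$ are open $\sigma$-compact sets and $c\colon V\cap W\to G$ is a map. It defines a $G$-bundle $E(V,W,c)$ over $V\cup W$, with sections over $V$ and $W$ related by $s_V=s_Wc$. A section over a subset $F$ amounts to maps $u\colon F\cap V\to G$ and $v\colon F\cap W\to G$ with $u=vc$ on the overlap.

\begin{lem}\label{swell}
Let $A,B$ be closed subsets of a locally compact $\sigma$-compact Hausdorff space $Y$. Every map $c\colon A\cap B\to G$ extends to a $G$-datum $(V,W,c)$ with $A\subset V$ and $B\subset W$. If $Y$ is compact metrizable, then $V$, $W$ and the level sets of $c$ can be taken from any base that is closed under finite unions and contains $\emptyset$.
\end{lem}

\begin{proof}
By normality there are pairwise disjoint open $\sigma$-compact sets $O_g\supset c^{-1}(g)$, $g\in G$. Let $O$ be their union. Choose disjoint open $\sigma$-compact sets $O_A\supset A\setminus O$ and $O_B\supset B\setminus O$. Put $V=O\cup O_A$ and $W=O\cup O_B$. Then $V\cap W=O$, and we set $c=g$ on $O_g$. In the compact metrizable case all these sets can be chosen from the base.
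\end{proof}

\begin{prop}\label{glue}
Let $Y$ be a locally compact $\sigma$-compact Hausdorff space.

{\rm (a)} $G\in\Gamma(Y)$ if and only if the following \emph{gluing condition} holds: for all closed $A,B\subset Y$ and every map $c\colon A\cap B\to G$ there are maps $u\colon A\to G$ and $v\colon B\to G$ with $u=vc$ on $A\cap B$.

{\rm (b)} The class $\Gamma(Y)$ is full.

{\rm (c)} For a compactum $X$, the class $\cE(X)$ is the intersection of the classes $\Gamma(U)$ over all cozero sets $U\subset X$. A group $G$ belongs to it as soon as the bundles of all $G$-data on $X$ are trivial.
\end{prop}

\begin{proof}
(a) If $G\in\Gamma(Y)$, extend $c$ by Lemma~\ref{swell} and take a section of $E(V,W,c)$ over $A\cup B$.

Conversely, assume the gluing condition, and let $E$ be a $G$-bundle over a closed set $F$. Suppose $E$ has sections $s_A,s_B$ over closed sets $A,B\subset F$. Write $s_A=s_Bc$ on $A\cap B$ and choose $u,v$ for this $c$. Then $s_Au^{-1}$ and $s_Bv^{-1}$ form a section over $A\cup B$. By induction $E$ is trivial over every compact subset of $F$. Now take a proper map $h\colon F\to[0,\infty)$. The closed sets $\bigcup_jh^{-1}[2j,2j+1]$ and $\bigcup_jh^{-1}[2j+1,2j+2]$ are topological sums of compacta, so $E$ is trivial over each of them. They cover $F$, so $E$ is trivial.

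(b) The gluing condition passes to quotients, since $c$ can be lifted. Let $H$ be a subgroup of $G\in\Gamma(Y)$, let $c$ take values in $H$, and solve $u=vc$ in $G$. The cosets $uH$ and $vH$ define a map $A\cup B\to G/H$. Lift it to a map $w\colon A\cup B\to G$. Then $w^{-1}u$ and $w^{-1}v$ solve the problem in $H$. Finally, let $N$ and $G/N$ belong to $\Gamma(Y)$, and let $E$ be a $G$-bundle over a closed set. Then $E/N$ has a section. Its preimage in $E$ is an $N$-bundle, which has a section too.

(c) If the bundles of all $G$-data on $X$ are trivial, then every cozero set $U$ satisfies the gluing condition by Lemma~\ref{swell}. Hence $G\in\Gamma(U)$ for all $U$, and this implies $G\in\cE(X)$. The remaining implication is immediate from the definition of $\cE(X)$.
\end{proof}

In particular, $\cE(X)\subset\cA(X)$ and both classes are full. The next construction makes a given bundle trivial.

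\begin{prop}\label{res}
Let $E$ be a $G$-bundle over a cozero subset $O$ of a continuum $Y$. There are a continuum $Y'$ and an action of a subgroup of $G$ on $Y'$, with orbit map $\pi\colon Y'\to Y$, such that:

{\rm (a)} the pull-back of $E$ to $\pi^{-1}(O)$ is trivial;

{\rm (b)} $\dim Y'\le\dim Y$ and $w(Y')\le w(Y)+\omega$;

{\rm (c)} every point of $Y\setminus\Bd O$ has a neighborhood evenly covered by $\pi$.
\end{prop}

\begin{proof}
Let $p\colon E\to O$ be the projection and let $E^+=E\cup\{\infty\}$ be the one-point compactification. Since $p$ is proper, the set
\[
R=\{(p(e),e): e\in E\}\cup\big((Y\setminus O)\times\{\infty\}\big)
\]
is closed in $Y\times E^+$. The group $G$ acts on $R$ through the second coordinate, with orbit space $Y$. That coordinate is also a section of the pull-back of $E$. The compactum $R$ is a countable union of copies of closed subsets of $Y$, so it satisfies (b). It clearly satisfies (c).

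The orbit map $R\to Y$ is open and closed, so every nonempty clopen subset of $R$ maps onto $Y$. A component of $R$ is the intersection of its clopen neighborhoods, so it also maps onto $Y$. Hence $G$ permutes the components transitively, and they are finite in number and clopen. Let $Y'$ be one of them, with the action of its stabilizer. The orbit space is $Y$, and (a)--(c) are inherited from $R$.
\end{proof}

We call $\pi$ a \emph{resolution} of $E$. An $S$-bundle is \emph{irreducible} if every clopen subset of its total space is $S$-invariant. A bundle with connected total space is irreducible. An irreducible bundle over a nonempty base is nontrivial when $S\ne1$.

\begin{lem}\label{succ}
Let a group $H$ act on a compactum $Y'$ with orbit space $Y$, and let $S$ be a simple group that is not a subquotient of $H$. If $T$ is an irreducible $S$-bundle over a subset of $Y$, then its pull-back $T'$ is irreducible.
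\end{lem}

\begin{proof}
The groups $H$ and $S$ act on $T'$, the actions commute, and $T'/H=T$. So every $H$-invariant clopen subset of $T'$ is $S$-invariant. Let $O\subset T'$ be clopen. Its translates under $H$ and $S$ generate a finite Boolean algebra, whose atoms are permuted by both groups. Let $a$ be an atom and $H_a$ its stabilizer in $H$. The union of the atoms in the $H$-orbit of $a$ is $S$-invariant. Hence $S$ acts on this orbit by permutations commuting with $H$. The group of all such permutations is isomorphic to $N_H(H_a)/H_a$, a subquotient of $H$. Therefore $S$ acts trivially. So every atom is $S$-invariant, and so is $O$.
\end{proof}

\begin{lem}\label{limit}
Let $\lambda$ be a limit ordinal, and let $X_\lambda$ be the limit of an inverse spectrum $\{X_\alpha:\alpha<\lambda\}$ of compacta with open surjective projections. Let $T_0$ be an $S$-bundle with connected total space over a subset of $X_0$, and let $T_\alpha$ be its pull-backs. If $T_\alpha$ is irreducible for all $\alpha<\lambda$, then so is $T_\lambda$.
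\end{lem}

\begin{proof}
The limit projections are open and surjective as well. The maps $T_\beta\to T_\alpha$ are pull-backs of open perfect surjections, so they are open, closed and surjective. Fix $e\in T_0$ and let $F_\alpha\subset T_\alpha$ be the fiber over $e$. The compactum $F_\lambda$ is the limit of the $F_\alpha$.

Let $O\subset T_\lambda$ be clopen. Then $O\cap F_\lambda$ is the preimage of a subset of $F_\alpha$ for some $\alpha<\lambda$. Let $\varphi\colon T_\lambda\to T_\alpha$ be the projection. The clopen set $\varphi(O)\cap\varphi(T_\lambda\setminus O)$ misses $F_\alpha$. Its image in $T_0$ is clopen and misses $e$, so it is empty. Thus $O=\varphi^{-1}(\varphi(O))$. Since $\varphi(O)$ is clopen, it is $S$-invariant, and hence so is $O$.
\end{proof}

\section{Characterizations}

\begin{lem}\label{nec}
If $C(X)$ is $d$-closed, then $S_d\in\cE(X)$. If it is $n$-th root closed, then $\Z_n\in\cE(X)$. The approximate hypotheses give the same conclusions with $\cA(X)$ in place of $\cE(X)$.
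\end{lem}

\begin{proof}
We treat both cases together. In the first, $G=S_d$ and $D=\C^d$, the set $\Omega\subset D$ consists of the tuples with distinct coordinates, and we view $q$ as a map $D\to D$ by listing coefficients. In the second, $G$ is the group of $n$-th roots of unity, $D=\C$, $\Omega=\C\setminus\{0\}$ and $q(z)=z^n$. In both cases $\Omega$ is path connected, $G$ acts freely on it, and $q$ is a covering over the open set $q(\Omega)$, whose preimage is $\Omega$.

The exact hypothesis implies that every map $X\to D$ lifts through $q$. For polynomials this follows by repeated division by linear factors. The approximate hypothesis implies that every map $X\to D$ is a uniform limit of maps that lift. For polynomials, divide $P-P(g)$ by $t-g$, where $\|P(g)\|$ is small, and use induction on the degree.

Assume the exact hypothesis. We verify the gluing condition in $U=\{h>0\}$, where $h\colon X\to[0,1]$. Let $A,B$ be closed in $U$ and let $c\colon A\cap B\to G$ be a map. Fix $e\in\Omega$ and a path $\gamma\colon[0,1]\to\Omega$ through all points of the orbit of $e$. Tietze's theorem, applied to the parameter of $\gamma$, gives a map $s\colon B\to\gamma([0,1])$ with $s=c\cdot e$ on $A\cap B$. Define
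\[
P=q(he)\ \text{ on } A,\qquad P=q(hs)\ \text{ on } B,\qquad P=q(0)\ \text{ on } X\setminus U.
\]
Since $s$ is bounded, $P$ is continuous on the closed set $A\cup B\cup(X\setminus U)$. Extend it over $X$ and lift it to $g\colon X\to D$. Then $g/h=u\cdot e$ on $A$ and $g/h=v\cdot s$ on $B$, for unique $G$-valued functions $u$ and $v$. They are continuous because the action on $\Omega$ is free. On $A\cap B$ we get $u\cdot e=vc\cdot e$, so $u=vc$.

Under the approximate hypothesis take $U=X$ and $h=1$. Then $P(A\cup B)$ is a compact subset of $q(\Omega)$. If $q\circ g$ is close enough to $P$, the linear homotopy between them on $A\cup B$ stays in $q(\Omega)$. By homotopy lifting, $P$ lifts over $A\cup B$, and we conclude as before.
\end{proof}

Fix a monic polynomial $P$ of degree $d$ over $C(X)$. Let $U_k$ be the set of points $x$ at which $P_x$ has at least $k$ distinct roots. It is the preimage of an open subset of the coefficient space, hence a cozero set. We have $X=U_1\supset\dots\supset U_{d+1}=\emptyset$.

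\begin{lem}\label{cluster}
Let $1\le k\le d$ and $\eps>0$. Let $Y$ be a closed subset of $U_k$ with $S_d\in\Gamma(Y)$, and put $Z=Y\setminus U_{k+1}$. There are a closed neighborhood $N$ of $Z$ in $Y$ and maps $a\colon N\to\C^d$ and $\rho\colon N\to(0,\eps]$ with the following properties.

{\rm (a)} If $x\in N$ and $q(z)=P_x$, then $\|z-a(x)\|<\rho(x)$ or $\|z-a(x)\|>4\rho(x)$. For each $x\in N$ the first inequality holds for at least one such $z$.

{\rm (b)} If $x\in Z$, the first inequality holds only for $z=a(x)$.
\end{lem}

\begin{proof}
Over the closed set $Z$ the distinct roots of $P$ form a $k$-sheeted covering, on which the multiplicity is locally constant. Since $S_k\in\Gamma(Y)$, this covering is trivial. So the roots are given by maps $b_1,\dots,b_k\colon Z\to\C$, with locally constant multiplicities $m_1,\dots,m_k$. Extend the $b_j$ over $Y$. Extend the finite-valued map $(m_1,\dots,m_k)$, without adding new values, to an open neighborhood of $Z$. Put
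\[
\rho=\min\big(\{\eps\}\cup\{|b_i-b_j|/5: i\ne j\}\big).
\]
Consider the points $x$ of that neighborhood such that $\rho(x)>0$ and, for each $j$, the open disc of radius $\rho(x)$ about $b_j(x)$ contains exactly $m_j(x)$ roots of $P_x$, counted with multiplicity. These discs then contain all the roots. By continuity of roots such points form an open set, and it contains $Z$. Choose $N$ inside it. Let $a(x)$ list $b_1(x),\dots,b_k(x)$ in this order, with $b_j(x)$ repeated $m_j(x)$ times. Both properties follow because the centers of the discs are at least $5\rho(x)$ apart.
\end{proof}

\begin{thm}\label{char}
Let $X$ be a compact Hausdorff space and let $n,d\ge1$.

{\rm (a)} $C(X)$ is $n$-th root closed if and only if $\Z_n\in\cE(X)$, that is, $H^1(U;\Z_n)=0$ for every cozero set $U\subset X$.

{\rm (b)} $C(X)$ is $d$-closed if and only if $S_d\in\cE(X)$, that is, every $d$-sheeted covering of every cozero set of $X$ is trivial.

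{\rm (c)} $C(X)$ is algebraically closed if and only if every finite-sheeted covering of every cozero set of $X$ is trivial.

The approximate versions of the three properties are characterized by the same conditions, with $\cA(X)$ in place of $\cE(X)$ and closed sets in place of cozero sets.
\end{thm}

\begin{proof}
Necessity is Lemma~\ref{nec}, and (c) follows from (b).

For (a), let $f\in C(X)$. The $n$-th roots of $f$ form a $\Z_n$-bundle over $\{f\neq0\}$. A section, extended by zero, is a continuous root of $f$. In the approximate case, argue as in \cite[Lemma 4.2]{BDKK}. Take a section over $\{|f|\ge\eps\}$ and extend it over $\{|f|\le\eps\}$ with modulus at most $\eps^{1/n}$. The resulting $g$ satisfies $\|f-g^n\|\le2\eps$.

For (b), the classes $\cE(X)$ and $\cA(X)$ are closed under subgroups, so it suffices to treat a polynomial $P$ of degree exactly $d$.

\smallskip
\emph{The exact case.} Let $S_d\in\cE(X)$. We show by descending induction on $k$ that $P$ has a splitting over $U_k$. For $k=d+1$ there is nothing to prove. Let $r$ be a splitting over $U_{k+1}$, and apply Lemma~\ref{cluster} to $Y=U_k$ with $\eps=1$. By property (a) of the lemma, the sets
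\[
\{x\in N\setminus Z:\ \|\sigma\cdot r(x)-a(x)\|<\rho(x)\},\qquad\sigma\in S_d,
\]
are clopen in $N\setminus Z$ and cover it. Hence there is a map $c\colon N\setminus Z\to S_d$ with $\|c\cdot r-a\|<\rho$. Put $s=c\cdot r$ on $N\setminus Z$ and $s=a$ on $Z$.

The function $s$ is bounded. Each of its cluster values $z$ at a point $x\in Z$ satisfies $q(z)=P_x$ and $\|z-a(x)\|\le\rho(x)$, so $z=a(x)$ by the lemma. Thus $s$ is continuous, and it is a splitting over $N$.

The set $M=Y\setminus\Int_YN$ is closed in $Y$ and lies in $U_{k+1}$. The gluing condition gives maps $u\colon M\to S_d$ and $v\colon N\to S_d$ with $u=vc$ on $M\cap N$. There we have $u\cdot r=v\cdot s$. So these two maps form a splitting over $M\cup N=U_k$. For $k=1$ we obtain a splitting over $X$.

\smallskip
\emph{The approximate case.} Let $S_d\in\cA(X)$. We show by descending induction on $k$ that $P$ has an $\eps$-splitting over every compact $Y\subset U_k$, for every $\eps>0$. Apply Lemma~\ref{cluster} to $Y$ and $\eps$, and define $M$ as above. It is a compact subset of $U_{k+1}$. Choose $0<\eta\le\eps$ with $\eta\le\rho$ on $N$, and let $r$ be an $\eta$-splitting over $M$.

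For $x\in M\cap N$ and $\sigma\in S_d$, the number $\|\sigma\cdot r(x)-a(x)\|$ is either less than $2\rho(x)$ or greater than $3\rho(x)$. The first alternative holds for some $\sigma$. Hence there is a map $c\colon M\cap N\to S_d$ with $\|c\cdot r-a\|<2\eps$. By Tietze's theorem, $c\cdot r$ extends to a map $s\colon N\to\C^d$ with $\|s-a\|\le2\eps$. This is a $3\eps$-splitting over $N$. Gluing $r$ and $s$ as before gives a $3\eps$-splitting over $Y$, which completes the induction. For $k=1$ and $Y=X$, the first coordinates of the $\eps$-splittings are approximate roots of $P$.
\end{proof}

The approximate part of (a) refines the criterion of \cite{BDKK}, and it can be restated in terms of $X$ alone. Recall that $\dim_GX\le k$ means that $H^i(X,A;G)=0$ for all $i>k$ and all closed $A\subset X$.

\begin{cor}
$C(X)$ is approximately $n$-th root closed if and only if $H^1(X;\Z_n)=0$ and $\dim_{\Z_n}X\le1$. If this holds for all $n$ and $2\le\dim X<\infty$, then $\dim X=\dim_{\Q}X$.
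\end{cor}

\begin{proof}
If the two conditions hold, the exact sequence of the pair gives $H^1(A;\Z_n)=0$ for all closed $A$. Conversely, assume this vanishing. We show by induction that $H^k(A;\Z_n)=0$ for all $k\ge1$ and all closed $A$. A class of degree $k\ge2$ on $A$ vanishes on the members of some finite closed cover. If it vanishes on closed sets $B$ and $B'$, then it vanishes on $B\cup B'$, by the Mayer--Vietoris sequence and $H^{k-1}(B\cap B';\Z_n)=0$. So the class is zero. It follows that $H^k(X,A;\Z_n)=0$ for $k\ge2$.

Suppose this holds for all $n$. The map $H^0(A;\Z)\to H^0(A;\Z_n)$ is onto, so the Bockstein sequence shows that $H^k(A;\Z)$ is uniquely divisible for $k\ge1$. By the five lemma so is $H^k(X,A;\Z)$ for $k\ge2$. This group is therefore isomorphic to $H^k(X,A;\Q)$. It remains to apply Alexandroff's theorem that $\dim X=\dim_\Z X$ when $\dim X<\infty$.
\end{proof}

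Thus rational cohomology, which detects the dimension of the examples in \cite{BDKK}, detects the dimension of every such example of finite dimension at least two.

\section{Small compacta with root closed $C(X)$}

A compactum is \emph{hereditarily unicoherent} if the intersection of any two of its subcontinua is connected or empty. We call it \emph{thin} if, for all closed sets $F,A_0,A_1$ with $A_0\cap A_1=\emptyset$, only finitely many components of $F$ meet both $A_0$ and $A_1$. This is a variant of Countryman's almost local connectedness that does not refer to convergent sequences.

\begin{prop}\label{thin}
If $X$ is thin and hereditarily unicoherent, then $\dim X\le1$ and $C(X)$ is algebraically closed.
\end{prop}

\begin{proof}
First let $G$ be any discrete group, possibly infinite, and let $E$ be a $G$-bundle over a continuum $K\subset X$. We may assume that $K$ itself is not yet known to be trivializing. For $x\in K$ choose closed neighborhoods $N'\subset\Int_KN$ of $x$ in $K$, with $N\ne K$ and $E$ trivial over $N$. Every component of $N$ meets $\Bd_KN$, by the boundary bumping theorem. Since $X$ is thin, finitely many of these components cover $N'$. So $K$ is a finite union of continua over which $E$ is trivial. Order them so that each meets the union of the preceding ones. These intersections are connected, so the sections can be matched one after another. Thus $E$ is trivial.

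Now let the base be any compact $K\subset X$. A section over a component extends to a neighborhood, hence to a clopen neighborhood. So $E$ is again trivial. Taking $G=\Z$, we see that every map from a closed subset of $X$ to the circle lifts to $\mathbb R$, and therefore extends over $X$. This means that $\dim X\le1$.

Finally, let $G$ be finite and let $E$ be a $G$-bundle over a cozero set $U=\bigcup_jK_j$, where the $K_j$ are compact and $K_j\subset\Int K_{j+1}$. Let $\Sigma_l$ be the nonempty set of sections over $K_l$. Fix $j$. For $l>j$ and $x,y\in K_j$, write $x\sim_ly$ if $x$ and $y$ lie in the same component of $K_l$.

A component of $K_{j+1}$ that misses $\Bd K_{j+1}$ is a component of $X$. Only finitely many other components of $K_{j+1}$ meet $K_j$, because $X$ is thin. So the increasing relations $\sim_l$ arise from $\sim_{j+1}$ by merging classes taken from one finite list. Hence they are eventually constant.

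For any $s\in\Sigma_l$, the image of $\Sigma_l$ in $\Sigma_j$ consists of the sections $sw$, where $w\colon K_j\to G$ is a map constant on $\sim_l$-classes. Indeed, such a $w$ descends to a closed subset of the zero-dimensional compactum of components of $K_l$, and so it extends over $K_l$. It follows that the images of the $\Sigma_l$ in $\Sigma_j$ are eventually constant. By the Mittag-Leffler argument $\varprojlim\Sigma_l\ne\emptyset$, so $E$ has a section. Now apply Theorem~\ref{char}.
\end{proof}

The next lemma is a special case of a theorem of Malykhin \cite{Ma}. We include a proof.

\begin{lem}\label{prime}
If $\beta\omega$ embeds in $X\times X$, then it embeds in $X$.
\end{lem}

\begin{proof}
We use two standard properties of $\beta\omega$. Every infinite closed subset contains a copy of $\beta\omega$, and every countable discrete subspace is $C^*$-embedded. Let $(f,g)\colon\beta\omega\to X\times X$ be injective, and suppose that $X$ contains no copy of $\beta\omega$. Then the fibers of $f$ are finite, since $g$ is injective on them. Also, $f$ is not injective on any copy of $\beta\omega$.

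Let $K\subset\beta\omega$ be such a copy. Take a sequence of disjoint infinite clopen subsets of $K$, and in the $j$-th choose distinct points $x_j,y_j$ with $f(x_j)=f(y_j)$. The closures of $\{x_j\}$ and $\{y_j\}$ are disjoint copies of $\beta\omega$ in $K$ with the same image under $f$. Iterating, we obtain copies $K_0\supset K_1\supset\cdots$ and sets $L_i\subset K_{i-1}\setminus K_i$ with $f(L_i)=f(K_i)$. The fiber of $f$ through a point of $\bigcap_iK_i$ meets each of the disjoint sets $L_i$, a contradiction.
\end{proof}

\begin{thm}\label{small}
Let $X$ be a compact Hausdorff space that contains no copy of $\beta\omega$. The following conditions are equivalent, and they imply $\dim X\le1$.

{\rm (a)} $C(X)$ is $n$-th root closed for some $n\ge2$.

{\rm (b)} $X$ is thin and hereditarily unicoherent.

{\rm (c)} $C(X)$ is algebraically closed.
\end{thm}

\begin{proof}
In view of Proposition~\ref{thin}, we need only prove that (a) implies (b). By Theorem~\ref{char}, the gluing condition for $\Z_n$ holds in every cozero set. If $A$ and $B$ are continua, the maps $u,v$ in that condition are constant. So every map $A\cap B\to\Z_n$ is constant, and $X$ is hereditarily unicoherent.

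Suppose that infinitely many components of a closed set $F$ meet both of the disjoint closed sets $A_0$ and $A_1$. The space of components of $F$ is zero-dimensional and Hausdorff. So we can choose such components $C_i$, $i\in\omega$, lying in pairwise disjoint clopen subsets $W_i$ of $F$. Pick $x_i\in C_i\cap A_0$ and $y_i\in C_i\cap A_1$. Take a map $h\colon X\to[0,1]$ equal to $0$ on $A_0$ and to $1$ on $A_1$. The set
\[
Y=\{x\in F:h(x)\ne1/2\}\cup\bigcup_iW_i
\]
is the intersection of $F$ with a cozero set. Put $A=Y\cap\{h\le1/2\}$ and $B=Y\cap\{h\ge1/2\}$. Then $A\cap B$ is the topological sum of the sets $W_i\cap\{h=1/2\}$.

Given $I\subset\omega$, let $c_i=1$ for $i\in I$ and $c_i=0$ otherwise. Define $c\colon A\cap B\to\Z_n$ to be $c_i$ on the $i$-th summand, and solve $u=v+c$. The functions $u$ on $C_i\cap A$ and $v+c_i$ on $C_i\cap B$ form a map $C_i\to\Z_n$, which must be constant. Hence
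\[
u(x_i)-v(y_i)=c_i\qquad\text{for all }i.
\]
The function $u(x)-v(y)$ is continuous on the compactum $(F\cap A_0)\times(F\cap A_1)$. So the sets $\{(x_i,y_i):i\in I\}$ and $\{(x_i,y_i):i\notin I\}$ have disjoint closures. Since $I$ is arbitrary, the map $i\mapsto(x_i,y_i)$ extends to an embedding of $\beta\omega$ in $X\times X$. This contradicts Lemma~\ref{prime}.
\end{proof}

The theorem applies, for example, when $w(X)<\cc$, when $|X|<2^{\cc}$, when $X$ has countable tightness, and when $X$ is sequentially compact.

\section{Compacta with prescribed solvable equations}

Throughout this section $\cC\subset\cD$ are full classes of finite groups and $m\in\{1,2,\dots,\infty\}$.

We first describe the initial space. Let $Q$ be the one-point compactification, with added point $*$, of the topological sum of infinitely (countably) many copies of $\mathbb R^k$ for each integer $1\le k\le m$. Thus $Q$ is a shrinking wedge of spheres. For every group $S$ there is an $S$-bundle over $Q$ with connected total space. To get one, collapse $Q$ onto a wedge of $|S|$ circles and pull back a connected regular covering with group $S$. For $j\in\omega$ put
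\[
D_j=\big([j,\infty)\times\{*\}\big)\cup\big(\{j,j+1,\dots\}\times Q\big)\subset[0,\infty)\times Q,
\]
and let $X_0=D_0\cup\{z_0\}$ be the one-point compactification of $D_0$. This is a metrizable continuum of dimension $m$. It retracts onto a $k$-sphere for every integer $1\le k\le m$.

We pull the bundle over $Q$ back in two ways. The retraction of $X_0$ onto $\{0\}\times Q$ that collapses the rest to a point gives an $S$-bundle $T_S$ over $X_0$ with connected total space. The projection $D_0\to Q$ gives an $S$-bundle $E_S$ over $D_0$. The restriction of $E_S$ to each $D_j$ has connected total space.

A \emph{tower} is a well-ordered inverse spectrum $\{X_\alpha\}$ that starts at $X_0$, is continuous at limit ordinals, and satisfies the following condition. Let $Z_\alpha\subset X_\alpha$ be the fiber over $z_0$. Each projection $X_{\alpha+1}\to X_\alpha$ is a resolution of a $G$-bundle over a cozero set $O\subset X_\alpha$, where either
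\begin{itemize}
\item[(I)] $G\in\cC$, or
\item[(II)] $G\in\cD$ and $Z_\alpha\cap\Bd O=\emptyset$.
\end{itemize}

\begin{lem}\label{tower}
Every term $X_\alpha$ of a tower is an $m$-dimensional continuum such that $Z_\alpha$ is zero-dimensional, $\cA(X_\alpha)\subset\cD$ and $\cE(X_\alpha)\subset\cC$.
\end{lem}

\begin{proof}
Transfinite induction, using Proposition~\ref{res} and the facts listed in Section~\ref{prelim}, shows the following. All projections are open surjections, $X_\alpha$ is a continuum of dimension at most $m$, and $H^*(X_0;\Q)\to H^*(X_\alpha;\Q)$ is injective. Therefore $\dim X_\alpha=m$. The compactum $Z_\alpha$ is totally disconnected, since the successor projections have finite fibers and total disconnectedness passes to inverse limits.

We claim that, for simple groups $S$:
\begin{enumerate}
\item if $S\notin\cD$, the pull-back of $T_S$ to $X_\alpha$ is irreducible;
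\item if $S\notin\cC$, the pull-back $E_j^\alpha$ of $E_S|D_j$ is irreducible for every $j$.
\end{enumerate}
Both statements hold for $\alpha=0$, and they pass to limit ordinals by Lemma~\ref{limit}. By Lemma~\ref{succ}, statement (1) is preserved by steps of both types, and statement (2) by steps of type (I).

Consider (2) at a step of type (II). By Proposition~\ref{res}(c), every point of $Z_\alpha$ has an evenly covered neighborhood. Since $Z_\alpha$ is a zero-dimensional compactum, it is covered by finitely many pairwise disjoint evenly covered open sets. The compact sets $D_j\cup\{z_0\}$ decrease to $\{z_0\}$. So for large $j$ these open sets cover the preimage of $D_j$ in $X_\alpha$. For such $j$, the bundle $E_j^{\alpha+1}$ is a finite topological sum of restrictions of $E_j^\alpha$ to clopen subsets of its base. Hence it is irreducible.

Now let $i$ be arbitrary, and take such a $j\ge i$. Let $L\subset E_i^{\alpha+1}$ be clopen and let $g\in S$. The symmetric difference of $L$ and $Lg$ is clopen and misses $E_j^{\alpha+1}$. The map $E_i^{\alpha+1}\to E_i^0$ is open and closed, so the image of the symmetric difference is a clopen subset of $E_i^0$ that misses $E_j^0$. As $E_i^0$ is connected, this image is empty. Thus $L=Lg$, and the claim is proved.

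By the claim, $\cA(X_\alpha)$ contains no simple group outside $\cD$. Since the preimage of $D_0$ is a cozero set, $\cE(X_\alpha)$ contains no simple group outside $\cC$. All four classes are full, and a group belongs to a full class exactly when its composition factors do. The inclusions follow.
\end{proof}

\begin{lem}\label{round}
Let $Y$ be the last term of a tower. Suppose we are given a family of at most $\kappa$ tasks, where $\kappa\ge w(Y)$ is infinite. Each task is either a bundle $E$ over a cozero set of $Y$ with group in $\cC$, or a pair $(E,K)$, where $E$ is such a bundle with group in $\cD$ and $K$ is a compact subset of its base. Then the tower can be prolonged to a term of weight at most $\kappa$ on which the pull-backs of all the given bundles $E$, respectively $E|K$, are trivial.
\end{lem}

\begin{proof}
Well-order the tasks and treat them one at a time, pulling each back to the current term $X_\alpha$ and taking limits at limit stages. A task of the first kind is settled by a step of type (I).

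Consider a task $(E,K)$, with $E$ defined over $O\subset X_\alpha$. Since $Z_\alpha$ is zero-dimensional, it has a clopen subset $Z'$ with $K\cap Z_\alpha\subset Z'\subset O$. The closed sets $K\cup Z'$ and $(X_\alpha\setminus O)\cup(Z_\alpha\setminus Z')$ are disjoint. Choose a cozero set $O'$ that contains the first and whose closure misses the second. Then $K\subset O'\subset O$ and $Z_\alpha\cap\Bd O'=\emptyset$. So resolving $E|O'$ is a step of type (II).

There are at most $\kappa$ steps, and the weight bound follows from Proposition~\ref{res}(b).
\end{proof}

\begin{thm}\label{real}
Let $\cC\subset\cD$ be full classes of finite groups and let $1\le m\le\infty$. There is a continuum $X$ with
\[
\dim X=m,\qquad w(X)\le\cc,\qquad\cE(X)=\cC,\qquad\cA(X)=\cD .
\]
If $\cC$ consists of trivial groups only, then $X$ can be chosen metrizable.
\end{thm}

\begin{proof}
Fix one group in each isomorphism class. We build a tower in rounds, which end at terms $Y_\xi$, $\xi\le\omega_1$, of weight at most $\cc$. Start with $Y_0=X_0$ and take limits at limit ordinals. Given $Y_\xi$, obtain $Y_{\xi+1}$ from Lemma~\ref{round} with the following tasks:
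\begin{itemize}
\item the bundles $E(V,W,c)$, for all data on $Y_\xi$ with group in $\cC$;
\item the pairs $(E(V,W,c),K_l)$, $l\in\omega$, for all data on $Y_\xi$ with group in $\cD$. Here $K_l\subset\Int K_{l+1}$ are compact sets with union $V\cup W$.
\end{itemize}
A datum is determined by its group and finitely many cozero sets, namely $V$, $W$ and the level sets of $c$. A compactum of weight at most $\cc$ has at most $\cc$ cozero sets. So there are at most $\cc$ tasks.

Put $X=Y_{\omega_1}$. By Lemma~\ref{tower} it remains to show that $\cC\subset\cE(X)$ and $\cD\subset\cA(X)$. Every cozero set of $X$ is the preimage of a cozero set of some $Y_\xi$ with $\xi<\omega_1$. The projections are surjective, so every datum on $X$ is the pull-back of a datum on some such $Y_\xi$. If its group is in $\cC$, then its bundle is trivial. Hence $\cC\subset\cE(X)$ by Proposition~\ref{glue}(c).

Let $G\in\cD$, let $A,B\subset X$ be closed, and let $c\colon A\cap B\to G$ be a map. Extend $c$ to a datum by Lemma~\ref{swell}. This datum comes from some $Y_\xi$, and the image of $A\cup B$ in $Y_\xi$ lies in one of the corresponding sets $K_l$. So its bundle is trivial over $A\cup B$. This is the gluing condition, and therefore $G\in\cA(X)$.

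If $\cC$ is trivial, we use only $\omega$ rounds and only tasks of the second kind. In round $i$ choose a countable base $\mathcal B_i$ of $Y_i$ that is closed under finite unions and contains $\emptyset$ and the preimages of the members of $\mathcal B_{i-1}$. Use only the data for which $V$, $W$ and the level sets of $c$ belong to $\mathcal B_i$. There are countably many tasks, so every $Y_i$ is metrizable, and so is $X=Y_\omega$. The preimages of the members of the $\mathcal B_i$ form a base of $X$ closed under finite unions. By the last assertion of Lemma~\ref{swell}, the preceding paragraph still applies.
\end{proof}

For a zero-dimensional compactum both classes contain all finite groups, by Proposition~\ref{thin}. The following corollary therefore completes the classification.

\begin{cor}
Let $1\le m\le\infty$. A pair $(\cC,\cD)$ of classes of finite groups equals $(\cE(X),\cA(X))$ for some $m$-dimensional compactum $X$ if and only if both classes are full and $\cC\subset\cD$. The least weight of such an $X$ is $\aleph_0$ if $\cC$ is trivial, or if $m=1$ and $\cC$ contains all finite groups. In all other cases the least weight is $\cc$, and every such $X$ contains $\beta\omega$.
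\end{cor}

\begin{proof}
The first assertion is Proposition~\ref{glue} together with Theorem~\ref{real}. The metrizable examples are given by that theorem and by the arc, which is thin and hereditarily unicoherent. A nontrivial full class contains $\Z_p$ for some prime $p$. So in the remaining cases Theorems~\ref{char} and~\ref{small} show that $X$ contains $\beta\omega$, which has weight $\cc$.
\end{proof}

We end by translating some special cases into algebra. For approximate roots in low degrees over one-dimensional continua, compare the last section of \cite{LM}.

\begin{cor}
If $C(X)$ is (approximately) $n$-th root closed for $n=2$ and $n=3$, then it is (approximately) $4$-closed. On the other hand, for each $1\le m\le\infty$, each of the following properties holds for some $m$-dimensional continuum $X$.

{\rm (a)} $C(X)$ is $n$-th root closed for all $n$ and approximately algebraically closed, but some monic quintic has no root.

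{\rm (b)} For a given $d\ge2$ with $d\ne4$, the algebra $C(X)$ is $(d-1)$-closed, but some monic polynomial of degree $d$ has no approximate roots.

{\rm (c)} For given sets of primes $\Pi\subset\Pi'$, the algebra $C(X)$ is $n$-th root closed exactly when all prime factors of $n$ lie in $\Pi$, and approximately $n$-th root closed exactly when they all lie in $\Pi'$.
\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{char}, because the composition factors of $S_4$ are $\Z_2$ and $\Z_3$. For the rest we combine Theorems~\ref{char} and~\ref{real}. In (a), let $\cC$ be the class of solvable groups and $\cD$ the class of all finite groups. In (b), let $\cC=\cD$ consist of the groups whose composition factors have order at most $(d-1)!$. This class is full and contains $S_{d-1}$. It does not contain $S_d$, which has the composition factor $\Z_d$ for $d=2,3$ and $A_d$ for $d\ge5$. In (c), take the classes of $\Pi$-groups and of $\Pi'$-groups.
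\end{proof}

\end{document}
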